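\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Einstein--Maxwell metrics on connected sums of projective planes}
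\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the existence of solutions of the Riemannian Einstein--Maxwell equations on closed four-manifolds which have no complex structure and no Einstein metric.

A metric $g$ on an oriented four-manifold is called \emph{Einstein--Maxwell} if there is a $2$-form $F$ such that
\begin{equation}\label{EM}
dF=0,\qquad d*F=0,\qquad [\Ric+F\circ F]_0=0 ,
\end{equation}
where $(F\circ F)_{ij}=F_i{}^kF_{kj}$ and $[\,\cdot\,]_0$ is the trace-free part. Einstein metrics are solutions, with $F=0$. So are K\"ahler metrics of constant scalar curvature, an observation which goes back to Flaherty \cite{Fl} in the scalar-flat case. LeBrun \cite{L1} gave \eqref{EM} a variational formulation and took up the problem of deciding which closed four-manifolds carry solutions. By his work and that of Shu \cite{Sh}, the smooth manifold underlying any compact K\"ahler surface does. Further solutions, conformal to K\"ahler metrics, were found by Apostolov, Calderbank and Gauduchon \cite{ACG} and by LeBrun \cite{L2,L3}. These are now part of the theory of weighted extremal metrics \cite{AM}, whose behaviour under blow up is studied in \cite{Ha,BJT}. The supply of Einstein four-manifolds has also grown very recently \cite{CS,E1,E2}, but it remains confined by the Hitchin--Thorpe inequality.

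To our knowledge, every closed solution of \eqref{EM} in the literature is Einstein or locally conformally K\"ahler, although other noncompact solutions are known \cite{Wh,DH}. In particular, it has been open whether a closed simply connected four-manifold with neither an Einstein nor a K\"ahler metric can carry a solution. We show that it can. In fact every indefinite non-spin homeomorphism type of smooth simply connected four-manifolds occurs.

The method is that of Arezzo, Pacard and Singer \cite{APS}. To construct extremal K\"ahler metrics, they choose a compact group of symmetries in advance and glue a small Burns metric at a fixed point. On a toric manifold the symmetry removes the obstructions and the blow up has new fixed points, so the construction can be repeated. We use this scheme without a complex structure. The Burns metric solves \eqref{EM}, and to attach it at a point $p$ one only needs a complex structure on $T_pM$. The self-dual part of $F(p)$ provides one. The anti-self-dual part provides another, with the opposite orientation. Each gluing produces points where both parts are nonzero, and this lets us add copies of $\bCP^2$ and of $\CP^2$ in any order.

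Burns metrics were also used outside K\"ahler geometry by Gursky and Viaclovsky \cite{GV}, who constructed critical metrics of certain quadratic curvature functionals on connected sums with a few summands.

\section{Statement of the results}

Our main result is the following.

\begin{theorem}\label{main}
For all integers $m,n\ge 1$, the manifold $m\CP^2\#n\bCP^2$ carries an Einstein--Maxwell metric which is not Einstein, has positive constant scalar curvature, and is invariant under an effective action of $T^2$.
\end{theorem}

When $m=1$ or $n=1$ these manifolds are rational surfaces, up to orientation, and Einstein--Maxwell metrics on them are known from the works quoted above. The new cases are those with $m,n\ge2$.

\begin{corol}\label{cor}
\begin{itemize}
\item[(i)] Every closed simply connected smooth four-manifold with odd indefinite intersection form is homeomorphic to one which carries an Einstein--Maxwell metric.
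\item[(ii)] For every closed simply connected smooth four-manifold $M$ there is an $l$ such that $M\#m\CP^2\#n\bCP^2$ carries an Einstein--Maxwell metric whenever $m,n\ge l$.
\item[(iii)] If $m\ge2$ and $n\ge 5m+5$, then $m\CP^2\#n\bCP^2$ carries an Einstein--Maxwell metric, but no Einstein metric, no complex structure and no symplectic structure, for either orientation.
\end{itemize}
\end{corol}

\begin{rmk}\label{definite}
Indefiniteness cannot be dropped from (i). If $b_-=0$, a harmonic $2$-form is self-dual and \eqref{EM} says that $g$ is Einstein. By the Hitchin--Thorpe theorem \cite[Ch.~6]{Be}, no manifold homeomorphic to $m\CP^2$ with $m\ge4$ carries a solution.
\end{rmk}

It is convenient to treat the two halves of $F$ as separate unknowns. An \emph{Einstein--Maxwell structure} with constant $\Lambda\in\R$ is a triple $(g,\phi,\psi)$, where $\phi$ is a closed self-dual form, $\psi$ is a closed anti-self-dual form, and
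\begin{equation}\label{EM2}
\Ric-\Lambda g+2\,\phi\circ\psi=0 .
\end{equation}
Then $F=\phi+\psi$ solves \eqref{EM} and the scalar curvature is $4\Lambda$.

Let $K$ be a compact Lie group acting on $M$ and preserving the orientation and the triple. We call the structure \emph{$K$-nondegenerate} if the linearized equations on $K$-invariant tensors are unobstructed; see Definition~\ref{nondeg}. Theorem~\ref{main} follows by repeated use of the next result.

\begin{theorem}\label{glue}
Let $(g,\phi,\psi)$ be a $K$-nondegenerate Einstein--Maxwell structure on a closed oriented four-manifold $M$. Let $p$ be a fixed point of $K$ such that
\begin{itemize}
\item[(i)] no nonzero vector of $T_pM$ is $K$-invariant,
\item[(ii)] $\phi(p)\neq0$.
\end{itemize}
Then the equivariant connected sum $M\#\bCP^2$ at $p$ carries a $K$-invariant, $K$-nondegenerate Einstein--Maxwell structure with the same constant $\Lambda$. Both of its $2$-forms are nonzero at every point of the exceptional sphere.

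If (ii) is replaced by $\psi(p)\ne0$, the same holds for $M\#\CP^2$.
\end{theorem}

Theorem~\ref{glue} is proved in \S\S4--7. The main geometric step is the infinitesimal rigidity of the Burns metric among \emph{all} solutions of \eqref{EM}, K\"ahler or not (\S5). Theorem~\ref{main} and Corollary~\ref{cor} are deduced in \S8.

\section{Notation and conventions}

We use the inner products $\ip{h,k}=h^{ij}k_{ij}$ on symmetric tensors and $\ip{\phi,\psi}=\frac12\phi^{ij}\psi_{ij}$ on $2$-forms, and we put $(\phi\circ\psi)_{ij}=\phi_i{}^k\psi_{kj}$. The symmetrized covariant derivative of a $1$-form $X$ is written $SX$.

Let $\phi\in\Lambda^+$ and $\psi\in\Lambda^-$. Then $\phi\circ\psi=\psi\circ\phi$ is symmetric and trace-free, and it vanishes only if one factor does. For a symmetric tensor $h$, define $h\cdot\phi\in\Lambda^-$ and $h\cdot\psi\in\Lambda^+$ by requiring, for all such $\phi$ and $\psi$,
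\[
\ip{h\cdot\phi,\psi}=\ip{h,\phi\circ\psi}=\ip{\phi,h\cdot\psi}.
\]
If the metric varies in the direction $h$, then for arbitrary fixed $2$-forms
\begin{equation}\label{var}
\big(\ip{\phi,\psi}\,dV\big)^{\displaystyle\cdot}=\ip{h,\ \phi^+\circ\psi^-+\psi^+\circ\phi^-}\,dV .
\end{equation}
It follows that $\dot *\phi=-h\cdot\phi$ on $\Lambda^+$ and $\dot *\psi=h\cdot\psi$ on $\Lambda^-$. The bundles $\Lambda^\pm$ of two different metrics are always identified by projection.

Einstein--Maxwell structures have two elementary symmetries. One may replace $(\phi,\psi)$ by $(\lambda\phi,\lambda^{-1}\psi)$ with $\lambda>0$. One may also reverse the orientation and exchange $\phi$ with $\psi$.

On a K\"ahler surface we take $g=\omega(\cdot,J\cdot)$. If $\rho_0$ is the primitive part of the Ricci form, then $\omega\circ\rho_0=-\Ric_0$. Hence $(g,\omega,\frac12\rho_0)$ is an Einstein--Maxwell structure when the scalar curvature is constant. The flat metric and K\"ahler form of $\C^2=\R^4$ are $g_0$ and $\omega_0$.

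Each manifold below comes with a positive weight function $r$, equal to $|z|$ on its Euclidean part. We fix $\alpha\in(0,1)$ and let $\|u\|_{l,w}$ be the usual weighted H\"older norm. It is the supremum over $x$ of $r(x)^{-w}$ times the sum of $r^j|\nabla^ju|$, $j\le l$, and of the scaled $\alpha$-H\"older seminorm of $r^l\nabla^lu$ on a ball about $x$ of radius comparable to $r(x)$. We write $u=O(r^w)$ if $|\nabla^ju|\le C_jr^{w-j}$ for every $j$.

\begin{lemma}\label{prim}
Let $w\ne-2$ and $l\ge1$, and let $U=\{r_1<|z|<r_2\}\subset\R^4$ with $0\le 2r_1\le r_2\le\infty$. Every closed $2$-form $\beta$ on $U$ of finite norm has a primitive $\vartheta$ with $\|\vartheta\|_{l,w+1}\le C\|\beta\|_{l,w}$. The map $\beta\mapsto\vartheta$ is linear and $O(4)$-equivariant, and $C$ is independent of $U$.
\end{lemma}

\begin{proof}
Integrate $\iota_{\del_r}\beta$ along the rays, starting from $r_1$ if $w>-2$ and from $r_2$ if $w<-2$. If the starting radius is $0$ or $\infty$, the integral converges and is a primitive. Otherwise add the pull-back of the coexact primitive of $\beta$ on the starting sphere, which exists because $H^2(S^3)=0$. The estimate follows by integrating $r^{w+1}$.
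\end{proof}

\section{The equivariant set-up}

For a metric $g$ and arbitrary $2$-forms $\phi,\psi$, let
\[
\cG(g,\phi,\psi)=\Ric-\tfrac12 s\,g+\Lambda g+2\big(\phi^+\circ\psi^-+\psi^+\circ\phi^-\big).
\]
By \eqref{var}, $-\cG$ is the gradient with respect to $g$ of $\int(s-2\Lambda-2\ip{\phi,\psi})\,dV$. Instead of fixing a gauge, we add a $1$-form $X$ to the unknowns and study
\[
\cP(g,\phi,\psi,X)=\big(\cG(g,\phi,\psi)-SX,\ \phi^-,\ \psi^+\big),\qquad \phi,\psi\ \text{closed}.
\]

\begin{lemma}\label{zero}
Suppose that $M$ is closed and $\cP(g,\phi,\psi,X)=0$, with $g\in C^{3,\alpha}$, $\phi,\psi\in C^{1,\alpha}$ and $X\in C^{2,\alpha}$. Then $(g,\phi,\psi)$ is an Einstein--Maxwell structure. It is smooth in the atlas of harmonic coordinates, which is $C^{4,\alpha}$-compatible with the given atlas.
\end{lemma}

\begin{proof}
The forms $\phi$ and $\psi$ are closed and coclosed, so $\phi\circ\psi$ is divergence-free. With the Bianchi identity this gives $\dv\cG=0$. Hence $\dv SX=0$, and integration against $X$ gives $SX=0$. The trace of $\cG=0$ is $s=4\Lambda$, and \eqref{EM2} follows. Harmonic coordinates are of class $C^{4,\alpha}$, and in them the Ricci operator is elliptic \cite{DK}. Smoothness follows by applying Schauder theory alternately to \eqref{EM2} and to $(d+d^*)\phi=(d+d^*)\psi=0$.
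\end{proof}

Let $D$ be the derivative of $\cP$ at $(g,\phi,\psi,0)$. At an Einstein--Maxwell structure it sends $V=(h,\dot\phi,\dot\psi,X)$ to
\begin{equation}\label{D}
DV=\Big(Ah+2\dot\phi^+\!\circ\psi+2\phi\circ\dot\psi^--SX,\quad \dot\phi^-+\tfrac12h\cdot\phi,\quad \dot\psi^++\tfrac12h\cdot\psi\Big).
\end{equation}
Here $A=\del_g\cG$. Up to sign, $A$ is the Hessian of a functional at a critical point, so it is formally self-adjoint. A triple $(k,\phi_1,\psi_1)$ with $\phi_1,\psi_1$ closed and $D(k,\phi_1,\psi_1,0)=0$ is called an \emph{infinitesimal deformation}. Lie derivatives of $(g,\phi,\psi)$ are examples.

Let $\cX$ be the Banach space of $K$-invariant quadruples $V$, with $\dot\phi$ and $\dot\psi$ closed. Let $\cY$ be the Banach space of $K$-invariant sections $f=(f_1,f_2,f_3)$ of $S^2T^*\oplus\Lambda^-\oplus\Lambda^+$. The norms are
\begin{align*}
\|V\|&=\|h\|_{3,-1/2}+\|\dot\phi\|_{1,-1/2}+\|\dot\psi\|_{1,-5/2}+\|X\|_{2,-3/2},\\
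\|f\|&=\|f_1\|_{1,-5/2}+\|f_2\|_{1,-1/2}+\|f_3\|_{1,-5/2}.
\end{align*}
On a fixed closed manifold these are ordinary H\"older spaces.

\begin{defin}\label{nondeg}
A $K$-invariant Einstein--Maxwell structure on a closed manifold is \emph{$K$-nondegenerate} if $D:\cX\to\cY$ is onto.
\end{defin}

This property is preserved by the two symmetries of \S3. The next lemma identifies the obstructions.

\begin{lemma}\label{adj}
On a manifold with an Einstein--Maxwell structure, let $(k,\mu,\nu)$ be a smooth section of $S^2T^*\oplus\Lambda^-\oplus\Lambda^+$. Suppose that it is $L^2$-orthogonal to $DV$ for every smooth compactly supported $V$ with $\dot\phi,\dot\psi$ closed. Put
\[
\phi_1=\tfrac14\nu-\tfrac12k\cdot\phi,\qquad \psi_1=\tfrac14\mu-\tfrac12k\cdot\psi .
\]
Then $\dv k=0$, the forms $\phi_1$ and $\psi_1$ are exact, and $(k,\phi_1,\psi_1)$ is an infinitesimal deformation.
\end{lemma}

\begin{proof}
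Varying $X$ gives $\dv k=0$. Varying $\dot\phi$ shows that $2k\cdot\psi+\mu=-4*\psi_1$ is orthogonal to all compactly supported closed forms. By Poincar\'e duality, $\psi_1$ is exact. Varying $\dot\psi$ shows the same for $2k\cdot\phi+\nu=4*\phi_1$, so $\phi_1$ is exact. Varying $h$ gives
\[
0=Ak+\tfrac12\phi\circ\mu+\tfrac12\nu\circ\psi=Ak+2\phi\circ\psi_1^-+2\phi_1^+\circ\psi .
\]
The other two components of $D(k,\phi_1,\psi_1,0)$ vanish by definition of $\phi_1$ and $\psi_1$.
\end{proof}

\section{The Burns metric and its infinitesimal deformations}

Let $N$ be the blow up of $\C^2$ at the origin and let $E$ be the exceptional curve. The Burns metric $\eta$ is the $U(2)$-invariant scalar-flat K\"ahler metric on $N$ whose K\"ahler form, off $E$, is
\[
\omega=i\del\bar\del\big(\tfrac12|z|^2+\log|z|^2\big);
\]
see \cite{L0} and \cite[\S6]{APS}. We take $r=|z|$ for $|z|\ge1$ and $r$ comparable to $1$ elsewhere. Then $\eta-g_0=O(r^{-2})$, and the Ricci form satisfies $\rho=O(r^{-4})$. Since $\int_E\rho=2\pi$ and $U(2)$ is transitive on $E$, the form $\rho$ has no zero on $E$. The triple $(\eta,\omega,\frac12\rho)$ is an Einstein--Maxwell structure with $\Lambda=0$.

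In this section and the next, $K$ acts on $N$ through a compact subgroup of $U(2)$ which fixes no nonzero vector of $\C^2$. We use two published facts.

\begin{itemize}
\item[(a)] (\cite{AP}, \cite[\S8.2]{APS}) Let $f=O(r^{w})$, $0<w<1$, be a $K$-invariant function on $N$. If the first variation of the scalar curvature along $\omega+t\,i\del\bar\del f$ vanishes, then $f$ is constant.
\item[(b)] (Blair \cite{Bl}) Consider the metrics compatible with a fixed symplectic form, and let $\mathcal N$ be the Nijenhuis tensor. For a universal constant $c>0$, the function $s+c|\mathcal N|^2$ is the Hermitian scalar curvature, and its integral is unchanged by compactly supported variations of the metric within this class.
\end{itemize}

\begin{lemma}\label{dbar}
Let $w\in\{-\frac32,-\frac12\}$. Let $\theta=O(r^w)$ be a $K$-invariant $\bar\del$-closed $(0,1)$-form on $N$, with values in $\cO$ or in $T^{1,0}N$. Then $\theta=\bar\del v$ for a $K$-invariant $v=O(r^{w+1})$.
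\end{lemma}

\begin{proof}
The surface $N$ is the total space of $\pi:\cO(-1)\to\CP^1$. Expansion in powers of the fibre coordinate gives $H^1(N,\pi^*\cO(j))=0$ for $j\ge-1$. The tangent bundle is an extension of $\pi^*\cO(2)$ by $\pi^*\cO(-1)$. So in both cases $\theta=\bar\del v_0$ for some smooth $v_0$, which we average over $K$.

Cut $v_0$ off near $E$ and apply $\bar\del$. This gives a smooth $\bar\del$-closed form $\tilde\theta$ on $\C^2$ which equals $\theta$ outside a ball. Solve the flat Poisson equation $\bar\del^*\bar\del v_1=\bar\del^*\tilde\theta$ with an invariant $v_1=O(r^{w+1})$. The components of $\bar\del v_1-\tilde\theta$ are harmonic and decay, so they vanish.

Thus $v_0-v_1$ is holomorphic outside a ball. By Hartogs' theorem it extends to an invariant holomorphic $v_2$ on $\C^2$. If $v_2$ is a vector field, invariance forces $v_2(0)=0$. In both cases $v_2$ lifts to $N$, and we take $v=v_0-v_2$.
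\end{proof}

\begin{prop}\label{rigid}
Let $(k,\phi_1,\psi_1)$ be a $K$-invariant infinitesimal deformation of $(\eta,\omega,\frac12\rho)$. Assume that $\dv k=0$, that $\phi_1$ is exact, and that $k,\phi_1=O(r^{-3/2})$. Then $(k,\phi_1,\psi_1)=0$.
\end{prop}

\begin{proof}
The proof passes to an almost K\"ahler metric in the conformal class, a device familiar from LeBrun's work \cite{L1,L2}.

\emph{Step 1: fixing the symplectic form.} By Lemma~\ref{prim} and $H^1(S^3)=0$, the form $\phi_1$ has a global invariant primitive which is $O(r^{-1/2})$. Hence $\phi_1=L_Z\omega$ for an invariant vector field $Z=O(r^{-1/2})$. Subtracting the Lie derivative along $Z$ gives an infinitesimal deformation $(k',0,\psi')$.

By \eqref{D}, $k'\cdot\omega=0$. The tensors $\omega\circ\Lambda^-$ are exactly the trace-free $J$-invariant symmetric tensors. Therefore
\[
k'=2u\,\eta+\sigma,\qquad \sigma(J\cdot,J\cdot)=-\sigma,\qquad u,\sigma=O(r^{-3/2}).
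\]
Choose a path $J_t$ of $\omega$-compatible almost complex structures, with $J_0=J$, whose metrics $\hat g_t$ have derivative $\sigma$ at $t=0$. Thus $\sigma=\omega(\cdot,\dot J\cdot)$. Put $g_t=e^{2tu}\hat g_t$ and $\psi_t=\frac12\rho+t\psi'$.

The form $\omega$ is self-dual for $g_t$, and $\cG(g_t,\omega,\psi_t)$ vanishes to first order in $t$. The Maxwell term $2\omega\circ\psi_t^-$ is trace-free and $J_t$-invariant. So the scalar curvature of $g_t$ and the $J_t$-anti-invariant part of $\Ric(g_t)$ both vanish to first order.

Denote anti-invariant parts by a superscript $a$. Let $B\sigma$ be the derivative of $\Ric(\hat g_t)^a$ at $t=0$. The conformal change formula for the Ricci tensor gives
\begin{equation}\label{B}
B\sigma=2(\nabla^2u)^a .
\end{equation}

\emph{Step 2: the deformation is K\"ahler.} Let $\mathcal N'\sigma$ be the derivative of the Nijenhuis tensor of $J_t$. It is a first order operator in $\sigma$. Among $\omega$-compatible metrics the gradient of $\int s\,dV$ is $-\Ric^a$. Differentiating (b) twice and using \eqref{B}, we obtain
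\begin{equation}\label{hess}
c\int\ip{\mathcal N'\sigma,\mathcal N'\tau}=\tfrac12\int\ip{B\sigma,\tau}=\int\ip{(\nabla^2u)^a,\tau}
\end{equation}
for every compactly supported anti-invariant symmetric tensor $\tau$.

For any vector field $Y$,
\begin{equation}\label{Lie}
L_Y\eta=(L_Y\omega)(\cdot,J\cdot)+\omega(\cdot,(L_YJ)\cdot).
\end{equation}
Taking $Y=\nabla u$ gives $2(\nabla^2u)^a=\omega(\cdot,(L_{\nabla u}J)\cdot)$. Since $J$ is integrable and the Nijenhuis tensor is natural, $\mathcal N'\big((\nabla^2u)^a\big)=0$.

Let $\chi_R$ equal $1$ for $r\le R$ and $0$ for $r\ge2R$, with $|\nabla\chi_R|\le C/R$. With $\tau=\chi_R(\nabla^2u)^a$, the left side of \eqref{hess} is at most $CR^4R^{-5/2}R^{-1}R^{-7/2}=CR^{-3}$ in absolute value. Hence $(\nabla^2u)^a=0$. So $\nabla u$ is real-holomorphic and decays, and it vanishes by the theorems of Hartogs and Liouville. Thus $u=0$.

Now take $\tau=\chi_R\sigma$. This gives $\int\chi_R|\mathcal N'\sigma|^2\le CR^4R^{-5/2}R^{-1}R^{-3/2}=CR^{-1}$, so $\mathcal N'\sigma=0$.

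\emph{Step 3: the deformation is a Lie derivative.} The equation $\mathcal N'\sigma=0$ says that $\dot J$ is $\bar\del$-closed as a $T^{1,0}$-valued $(0,1)$-form. By Lemma~\ref{dbar}, $\dot J=L_YJ$ for an invariant vector field $Y=O(r^{-1/2})$. By \eqref{Lie},
\[
L_Y\eta-\sigma=(L_Y\omega)(\cdot,J\cdot).
\]
The left side is symmetric, so $L_Y\omega=d(\iota_Y\omega)$ has type $(1,1)$. Apply Lemma~\ref{dbar} to the $(0,1)$-part of $\iota_Y\omega$. We get $L_Y\omega=i\del\bar\del f$ for a real invariant function $f=O(r^{1/2})$.

Neither $L_Y\eta$ nor $\sigma=k'$ changes the scalar curvature to first order. By (a), $f$ is constant. Hence $\sigma=L_Y\eta$, and $k=L_W\eta$ with $W=Y+Z=O(r^{-1/2})$.

\emph{Step 4: conclusion.} The field $W$ solves the elliptic system $\dv L_W\eta=0$. Cut $W$ off near $E$ and apply the Euclidean version of this operator. The result is $O(r^{-9/2})$, since $\eta-g_0=O(r^{-2})$. The Euclidean operator has a fundamental solution homogeneous of degree $-2$, and it has no nonzero decaying entire solution. Hence $W=O(r^{-2})$. We may therefore integrate by parts, and we find $k=0$.

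Now $\phi_1$ is closed and self-dual. Since $W^+=0$ and $s=0$ for a scalar-flat K\"ahler metric, the Weitzenb\"ock formula gives $\nabla^*\nabla\phi_1=0$. The maximum principle gives $\phi_1=0$. Finally \eqref{D} gives $\omega\circ\psi_1^-=0$ and $\psi_1^+=0$, so $\psi_1=0$.
\end{proof}

\section{Mapping properties}

\subsection{The flat model}
Let $D_0$ be the operator \eqref{D} of $(g_0,\omega_0,0)$, with $\Lambda=0$, on $\R^4\setminus\{0\}$ with $r=|z|$.

\begin{lemma}\label{flat}
The operator $D_0:\cX\to\cY$ has a bounded right inverse.
\end{lemma}

\begin{proof}
For $w\notin\mathbb Z$, the flat Laplacian $\Delta=\sum\del_i^2$ on $\R^4\setminus\{0\}$ is an isomorphism from the space with norm $\|\cdot\|_{l+2,w}$ to the space with norm $\|\cdot\|_{l,w-2}$. Also $(dd^*\xi)^\pm=-\frac12\Delta\xi$ for $\xi\in\Lambda^\pm$. So $\dot\psi=-2dd^*\Delta^{-1}f_3$ solves the third equation.

Write $\bar h=h-\frac12(\tr h)g_0$. The linearized Einstein tensor is
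\[
Ah=-\tfrac12\Delta\bar h+S(\dv\bar h)-\tfrac12(\dv\dv\bar h)\,g_0 .
\]
In particular $A(vg_0)=(\Delta v)g_0-S(dv)$ for a function $v$. Put
\[
\bar h_1=-2\Delta^{-1}(f_1-2\omega_0\circ\dot\psi^-),\qquad v=\tfrac12\Delta^{-1}\dv\dv\bar h_1 .
\]
Then $h=h_1+vg_0$ and $X=\dv\bar h_1-dv$ solve the first equation. Finally $\dot\phi=-2dd^*\Delta^{-1}(f_2-\frac12h\cdot\omega_0)$ solves the second. Only the weights $w=-\frac12$ and $w=\frac32$ occur, and every step is $U(2)$-equivariant.
\end{proof}

To cut off an element $V$ of $\cX$ we must keep its $2$-forms closed. Let $\chi$ be a function of $r$ which varies only on a Euclidean region as in Lemma~\ref{prim}. Let $\vartheta,\vartheta'$ be the primitives of $\dot\phi,\dot\psi$ given there. On that region put
\[
\chi\star V=\big(\chi h,\ d(\chi\vartheta),\ d(\chi\vartheta'),\ \chi X\big).
\]
Extend this by $V$ where $\chi=1$ and by $0$ where $\chi=0$. With $[\chi]=\max_{1\le j\le4}\sup r^j|\nabla^j\chi|$, Lemma~\ref{prim} gives
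\begin{equation}\label{comm}
\|\chi\star V\|\le C(1+[\chi])\|V\|,\qquad \|D(\chi\star V)-\chi DV\|\le C[\chi]\,\|V\| .
\end{equation}

Suppose that $D-D_0$ has small operator norm on an end $\{r<r_1\}$ or $\{r>r_1\}$. Then $D_0+\chi(D-D_0)$, for a cutoff $\chi$ supported in the end, still has a right inverse on $\R^4\setminus\{0\}$. Applying it to a cutoff of $f$ and cutting off the result, we obtain a bounded operator $R_{\rm end}:\cY\to\cX$ such that
\begin{equation}\label{end}
f-DR_{\rm end}f\quad\text{vanishes on a fixed smaller end, for all }f\in\cY .
\end{equation}

\subsection{Closed manifolds}
The formulas of Lemma~\ref{flat} also give a local parametrix at any smooth Einstein--Maxwell structure. Replace $\Delta^{-1}$ by a properly supported parametrix of the rough Laplacian. Solve first for $\dot\psi$ and $\dot\phi$, ignoring the lower order terms $h\cdot\psi$ and $h\cdot\phi$. Then solve for $(h,X)$, after subtracting both Maxwell terms from $f_1$.

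The composite of this operator with $D$ is the identity plus a pseudodifferential operator of order $-1$. Compose with a parametrix of the latter composite and average over $K$. We obtain a properly supported operator $R_{\rm loc}$ with
\begin{equation}\label{par}
DR_{\rm loc}=I-T,\qquad T\ \text{smoothing}.
\end{equation}
In particular, a distribution which annihilates $DV$ for all compactly supported $V$ is smooth and satisfies interior estimates.

On a closed manifold $T$ is compact, so $D$ has closed range of finite codimension. If $D$ is onto, it has a bounded right inverse. To obtain one, compose $R_{\rm loc}$ with an inverse of the Fredholm operator $I-T$ modulo finite rank, and add a finite rank correction.

\begin{prop}\label{einstein}
Let $(M,g)$ be a closed oriented Einstein four-manifold with $\Lambda\ne0$ which has no nonzero transverse traceless infinitesimal Einstein deformation. Let $\phi$ be a closed self-dual form. Then $(g,\phi,0)$ is $K$-nondegenerate for every compact group $K$ preserving it.
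\end{prop}

\begin{proof}
A functional on $\cY$ which annihilates the range is, by \eqref{par} and averaging, given by a smooth invariant triple $(k,\mu,\nu)$ as in Lemma~\ref{adj}. Since $\psi=0$, the form $\psi_1=\frac14\mu$ is anti-self-dual and exact. So it vanishes.

Thus $k$ solves the linearization of $\Ric=\Lambda g$, and $\dv k=0$. The linearized scalar curvature vanishes, which gives $\nabla^*\nabla\tr k=\Lambda\tr k$. This forces $\tr k=0$: directly if $\Lambda<0$, and by the Lichnerowicz bound $\lambda_1\ge\frac43\Lambda$ if $\Lambda>0$. So $k=0$ by hypothesis. Finally $\phi_1=\frac14\nu$ is self-dual and exact, and it vanishes too.
\end{proof}

\subsection{The punctured manifold}
Let $M$, $p$ and $(g,\phi,\psi)$ satisfy the hypotheses of Theorem~\ref{glue}. After replacing $(\phi,\psi)$ by $(\lambda\phi,\lambda^{-1}\psi)$, we can choose oriented geodesic normal coordinates $z$ at $p$ with $\phi(p)=\omega_0$. In these coordinates $K$ acts linearly, through a subgroup of $U(2)$ with no nonzero fixed vector. Moreover
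\begin{equation}\label{expM}
g-g_0=O(r^2),\qquad \phi-\omega_0=O(r),\qquad \psi=O(1).
\end{equation}
Here $r=|z|$ near $p$, and $r$ is comparable to $1$ elsewhere.

\begin{prop}\label{RM}
On $M\setminus\{p\}$, the operator $D:\cX\to\cY$ has a bounded right inverse $R_M$.
\end{prop}

\begin{proof}
By \eqref{expM}, the norm of $D-D_0$ on $\{r<r_1\}$ is at most $Cr_1$. So \eqref{end} applies, and $f-DR_{\rm end}f$ lies in the unweighted space $\cY(M)$. Apply to it the right inverse on the closed manifold $M$. All our weights are negative, so $\cX(M)$ embeds continuously in $\cX(M\setminus\{p\})$.
\end{proof}

\subsection{The blow up of $\C^2$}

\begin{prop}\label{RN}
For $(\eta,\omega,\frac12\rho)$ on $N$, the operator $D:\cX\to\cY$ has a bounded right inverse $R_N$.
\end{prop}

\begin{proof}
The norm of $D-D_0$ on $\{r>r_1\}$ is at most $Cr_1^{-2}$, so \eqref{end} applies. With \eqref{par} it gives
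\[
D\big(R_{\rm end}+R_{\rm loc}(I-DR_{\rm end})\big)=I-T',\qquad T'=T(I-DR_{\rm end}).
\]
The operator $T'$ maps $\cY$ continuously to smooth sections supported in a fixed compact set. So it is compact, and as before it suffices to show that $D$ is onto.

Let $\ell$ be a bounded functional on $\cY$ which annihilates the range of $D$. Then $\ell=\ell\circ T'$, so $\ell$ is determined by its values on smooth compactly supported sections. After averaging over $K$, it is represented on these by a smooth invariant triple $(k,\mu,\nu)$ as in Lemma~\ref{adj}.

We estimate this triple on the annulus $R\le r\le2R$. The annulus has volume comparable to $R^4$. A component $f_1$ or $f_3$ supported there, and of size $1$ at scale $R$, has norm comparable to $R^{5/2}$. For $f_2$ the norm is comparable to $R^{1/2}$. Hence $R^{3/2}(k,R^2\mu,\nu)$, transported to a fixed annulus, is bounded as a distribution, uniformly in $R$. It annihilates the range of the rescaled operators, which converge smoothly to $D_0$. The interior estimates give
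\[
k,\nu=O(r^{-3/2}),\qquad \mu=O(r^{-7/2}).
\]
By Lemma~\ref{adj} and Proposition~\ref{rigid}, $(k,\phi_1,\psi_1)=0$. Hence $(k,\mu,\nu)=0$ and $\ell=0$.
\end{proof}

\section{The gluing}

We now prove Theorem~\ref{glue}. It suffices to treat the case $\phi(p)\ne0$. The other case follows by reversing the orientation and exchanging $\phi$ with $\psi$. In this section, constants do not depend on the small parameter $\e>0$.

\subsection{The approximate solution}
Let $\eta_\e$ be the Burns metric with K\"ahler form $\omega_\e=i\del\bar\del(\frac12|z|^2+\e^2\log|z|^2)$, and let $\rho_\e$ be its Ricci form. It is isometric to $\e^2\eta$. For $|z|\ge\e$,
\begin{equation}\label{expN}
\eta_\e-g_0=O(\e^2r^{-2}),\qquad \omega_\e-\omega_0=O(\e^2r^{-2}),\qquad \rho_\e=O(\e^2r^{-4}).
\end{equation}

Let $\tilde M\cong M\#\bCP^2$ be obtained by blowing up the origin of the coordinates $z$ of \S6.3. The action of $K$ lifts to $\tilde M$. The weight function $r$ is that of $M$ outside $\{|z|<\e\}$, and is comparable to $\e$ inside.

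Put $r_\e=\e^{2/3}$. Let $\chi$ be a fixed cutoff function of $r/r_\e$, equal to $0$ for $r\le r_\e$ and to $1$ for $r\ge2r_\e$. On the annulus between these radii, Lemma~\ref{prim} with $w=0$ gives primitives $\vartheta$ of $\phi-\omega_\e$ and $\vartheta'$ of $\psi-\frac12\rho_\e$. There we set
\[
g_\e=\eta_\e+\chi(g-\eta_\e),\qquad \phi_\e=\omega_\e+d(\chi\vartheta),\qquad \psi_\e=\tfrac12\rho_\e+d(\chi\vartheta').
\]
We extend this triple by $(\eta_\e,\omega_\e,\frac12\rho_\e)$ inside and by $(g,\phi,\psi)$ outside. It is $K$-invariant and its $2$-forms are closed. By \eqref{expM} and \eqref{expN}, on the part $|z|\ge\e$ of the coordinate ball,
\begin{equation}\label{neck}
g_\e-g_0,\quad \phi_\e-\omega_0,\quad r^2\psi_\e\qquad\text{are}\quad O(r+\e^2r^{-2}).
\end{equation}

For $V\in\cX(\tilde M)$, let $\cP_\e(V)=\cP\big((g_\e,\phi_\e,\psi_\e,0)+V\big)$, and let $D_\e=d\cP_\e(0)$.

\begin{lemma}\label{err}
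We have $\|\cP_\e(0)\|\le C\e$. There is $c_0>0$ such that
\[
\|d\cP_\e(V)-D_\e\|\le C\e^{-1/2}\|V\|\qquad\text{whenever}\quad\|V\|\le c_0\e^{1/2}.
\]
\end{lemma}

\begin{proof}
For $r\ge2r_\e$ we have $\cP_\e(0)=0$. For $r\le r_\e$ we have $\cP_\e(0)=(\Lambda\eta_\e,0,0)$, whose norm is at most $Cr_\e^{5/2}\le C\e$. On the annulus the bound in \eqref{neck} is $O(\e^{2/3})$. So the first and third components are $O(\e^{2/3}r_\e^{-2})$ there, and the second is $O(\e^{2/3})$. Each has norm at most $C\e^{2/3}r_\e^{1/2}=C\e$.

For the second estimate, work on a ball about $x$ of radius comparable to $t=r(x)$. Rescale by
\begin{equation}\label{scale}
(g,\phi,\psi,X,\Lambda)\longmapsto(t^{-2}g,\ t^{-2}\phi,\ \psi,\ X,\ t^2\Lambda).
\end{equation}
This leaves the first and third components of $\cP$ unchanged as tensors, and multiplies the second by $t^{-2}$. The rescaled triples are bounded with all their derivatives in suitable charts, uniformly in $x$ and $\e$. The weights are such that, on this ball, the norms of $\cX$ and $\cY$ are both equivalent to $t^{1/2}$ times the ordinary H\"older norms of the rescaled quantities. In ordinary H\"older norms, $\cP$ has bounded second derivative on a ball of fixed radius. Since $t\ge\e/C$, the estimate follows.
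\end{proof}

\subsection{A uniform right inverse}
We patch $R_M$ and $R_N$ with logarithmic cutoff functions, as is done for extremal metrics in \cite{Sz}.

\begin{lemma}\label{Re}
For small $\e$, the operator $D_\e$ has a right inverse $R_\e$ with $\|R_\e\|\le C$.
\end{lemma}

\begin{proof}
By \eqref{scale}, the operator of $(\eta_\e,\omega_\e,\frac12\rho_\e)$ has a right inverse whose norm is independent of $\e$. We still call it $R_N$.

Choose functions $\chi_M$ and $\chi_N$ of $r$ as follows. The function $\chi_M$ is $0$ for $r\le\e^{5/6}$ and $1$ for $r\ge r_\e$. The function $\chi_N$ is $1$ for $r\le2r_\e$ and $0$ for $r\ge\e^{1/3}$. Taking them to be fixed functions of $\log r/\log\e$, we have $[\chi_M]+[\chi_N]\le C/|\log\e|$. Define
\[
R'f=\chi_M\star R_M(\chi f)+\chi_N\star R_N\big((1-\chi)f\big).
\]
By \eqref{comm}, $\|R'\|\le C$.

By \eqref{expM}, \eqref{expN} and \eqref{neck}, the operator $D_\e$ differs from the operator of $M$ on $\{r\ge\e^{5/6}\}$ by at most $C\e^{1/3}$ in norm. It differs from the operator of the Burns metric on $\{r\le\e^{1/3}\}$ by at most the same amount. Since $\chi_M\chi+\chi_N(1-\chi)=1$, the estimate \eqref{comm} gives
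\[
\|D_\e R'-I\|\le C\big(\e^{1/3}+|\log\e|^{-1}\big).
\]
For small $\e$ we take $R_\e=R'(D_\e R')^{-1}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{glue}}
Consider the map $f\mapsto f-\cP_\e(R_\e f)$ on the ball $\|f\|\le2C\e$ of $\cY(\tilde M)$, where $C$ is the first constant in Lemma~\ref{err}. It sends $0$ to a point of norm at most $C\e$. By Lemmas~\ref{err} and~\ref{Re}, its derivative has norm $O(\e^{1/2})$. So for small $\e$ it is a contraction of the ball.

Its fixed point gives $V=(h,\dot\phi,\dot\psi,X)$ with $\cP_\e(V)=0$ and $\|V\|\le C'\e$. Since $|h|\le C''\e^{1/2}$, the tensor $g_\e+h$ is a metric. By Lemma~\ref{zero},
\[
(\tilde g,\tilde\phi,\tilde\psi)=(g_\e+h,\ \phi_\e+\dot\phi,\ \psi_\e+\dot\psi)
\]
is a $K$-invariant Einstein--Maxwell structure with constant $\Lambda$.

Its operator $D$ is $d\cP_\e(h,\dot\phi,\dot\psi,0)$. By Lemma~\ref{err} this differs from $D_\e$ by $O(\e^{1/2})$. By Lemma~\ref{Re} it is onto.

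We now pass to the harmonic atlas of $\tilde g$, in which the structure is smooth. The group $K$ acts by isometries, so it acts smoothly in this atlas. The change of atlas is of class $C^{4,\alpha}$. It therefore preserves the spaces $\cX$ and $\cY$ and the isotropy representations, and by Whitney's theorem it does not change the diffeomorphism type. So the new structure is $K$-nondegenerate.

Finally, along $E$ we have $|\phi_\e|=\sqrt2$ and $|\psi_\e|=c_1\e^{-2}$ with $c_1>0$. The corrections there satisfy $|\dot\phi|=O(\e^{1/2})$ and $|\dot\psi|=O(\e^{-3/2})$. Hence $\tilde\phi$ and $\tilde\psi$ have no zero on $E$. \qed

\section{Examples and comments}

\subsection{Iteration}
Call a fixed point $p$ of $K$ a \emph{corner} if, for some linear identification $T_pM\cong\C^2$, the group $K$ acts through a group of diagonal unitary matrices which contains all four matrices $\operatorname{diag}(\pm1,\pm1)$. A corner satisfies condition (i) of Theorem~\ref{glue}.

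\begin{corol}\label{iter}
Suppose that a closed manifold $M$ has a $K$-nondegenerate Einstein--Maxwell structure and a corner $p$ with $\phi(p)\ne0$. Then, for all $m\ge0$ and $n\ge1$, the manifold $M\#m\CP^2\#n\bCP^2$ has a $K$-invariant Einstein--Maxwell structure with the same $\Lambda$ whose metric is not Einstein.
\end{corol}

\begin{proof}
The complex structure used to blow up a corner commutes with $K$. So it preserves the two coordinate planes, and $K$ acts by complex diagonal matrices $\operatorname{diag}(\theta_1,\theta_2)$. In the chart $(z_1,z_2/z_1)$ of the blow up, the action is $\operatorname{diag}(\theta_1,\theta_2\theta_1^{-1})$. The origin of this chart is therefore a corner lying on $E$.

One application of Theorem~\ref{glue} thus gives a $K$-nondegenerate structure on $M\#\bCP^2$ with a corner at which \emph{both} $2$-forms are nonzero. At such a corner either version of the theorem applies, and the result again has such a corner. By induction we can add any number of copies of $\CP^2$ and $\bCP^2$. At the last corner $\Ric_0=-2\phi\circ\psi\ne0$.
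\end{proof}

\subsection{Simply connected manifolds}

\begin{proof}[Proof of Theorem~\ref{main}]
The Fubini--Study metric on $\CP^2$ is Einstein with $\Lambda>0$. It has no transverse traceless infinitesimal Einstein deformations, by Koiso's theorem \cite{K2}, \cite[Ch.~12]{Be}. Let $K=T^2$ act in the standard way. By Proposition~\ref{einstein}, $(g_{FS},\omega_{FS},0)$ is $K$-nondegenerate. The point $[1:0:0]$ is a corner, and Corollary~\ref{iter} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
An odd indefinite unimodular form is diagonal. So (i) follows from Freedman's classification \cite{Fr}.

For (ii), the manifold $M\#\CP^2\#\bCP^2$ has the intersection form of some $a\CP^2\#b\bCP^2$ with $a,b\ge1$. By Wall's theorem \cite{Wa}, the two become diffeomorphic after adding $j$ copies of $S^2\times S^2$, for some $j$. Since $(S^2\times S^2)\#\bCP^2\cong\CP^2\#2\bCP^2$, we may take $l=j+1$.

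In (iii), $2\chi+3\tau=4+5m-n<0$, so the Hitchin--Thorpe inequality excludes Einstein metrics. For either orientation the manifold has $b_+\ge2$ and a metric of positive scalar curvature. Its Seiberg--Witten invariants therefore vanish, and it is not symplectic by Taubes' theorem \cite{Ta}. A compact complex surface with $b_1=0$ is K\"ahler, so there is no complex structure either.
\end{proof}

\subsection{Ball quotients}
The group $K$ may be finite. Consider the integral unitary group of the form $|z_1|^2+|z_2|^2-\sqrt2\,|z_3|^2$ over $\mathbb Q(\sqrt2,i)$. Its image in $PU(2,1)$ is a cocompact lattice containing $K=\{\operatorname{diag}(\pm1,\pm1,1)\}$. Let $M$ be the quotient of the ball by a torsion-free normal subgroup of finite index. Then $K$ acts on $M$, and the image of the origin is a corner.

The complex hyperbolic metric has no transverse traceless infinitesimal Einstein deformations \cite{K1}. We take $\phi$ to be its K\"ahler form. Proposition~\ref{einstein} and Corollary~\ref{iter} give Einstein--Maxwell metrics of negative scalar curvature on $M\#m\CP^2\#n\bCP^2$ for all $m\ge0$ and $n\ge1$.

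\subsection{What is not covered}
Corollary~\ref{cor}(i), Remark~\ref{definite} and the Fubini--Study metric decide the existence problem for every non-spin homeomorphism type of closed simply connected smooth four-manifolds, except $2\CP^2$ and $3\CP^2$. For these two the problem is the existence of an Einstein metric, which we do not address. The construction always produces non-spin manifolds. It also says nothing about a given exotic smooth structure before stabilization.

\end{document}
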